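\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\newcommand{\FS}{\mathbf{FS}}
\newcommand{\VI}{\mathbf{VI}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\crs}{cr}

\begin{document}

\title{Tensor powers of permutation modules of monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
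The tensor powers of a permutation module of a finite group have only
finitely many indecomposable summands. We prove the same for a monoid
acting on a set of $d$ elements, and for set-valued representations of
quivers, by showing that $V(V-1)\cdots(V-d)$ is nilpotent in the Green
ring. For groups this element is zero. For monoids its order of
nilpotence can be exponential in $d$, and in characteristic $0$ it is at
most exponential. The same construction shows that no polynomial analogue
of the Church--Ellenberg syzygy bound holds for $\FS^{\op}$-modules, or
for $\VI$-modules in defining characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a monoid and $k$ a field. The finite-dimensional $kG$-modules,
under direct sum and tensor product, generate the \emph{Green ring} of
$G$, which has the indecomposable modules as a basis. Following Alperin
\cite{Alp}, a module is called \emph{algebraic} if its tensor powers have
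only finitely many indecomposable summands up to isomorphism. When $G$ is
a group, permutation modules are the basic examples. Our main result
settles the corresponding question for monoids, by means of a product
formula.

\begin{thm}\label{thm:main}
Let $G$ act on a set of $d\ge1$ elements, with permutation module $V$, and
put
\[
B=\begin{cases}
33^d\,d^2&\text{if $k$ has characteristic $0$,}\\
6^d\,(d+1)!&\text{otherwise.}
\end{cases}
\]
Then in the Green ring of $G$,
\[
\prod_{0\le j\le d}([V]-j)^B=0.
\]
If $d\ge3$ and $G$ consists of all maps from the set to itself, this
identity becomes false when $B$ is replaced by $2^{d-3}$.
\end{thm}

\begin{rems}
1. The relation is monic, so every indecomposable summand of a tensor
power of $V$ already occurs in some $V^{\otimes n}$ with $n<(d+1)B$. For
$n\ge B$ its multiplicity in $V^{\otimes n}$ is
\[
\sum_{1\le j\le d}p_j(n)j^n
\]
for certain polynomials $p_j$ of degree less than $B$. Direct summands of
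$V$ are then algebraic as well. In particular, every finitely generated
projective module of a finite monoid is algebraic.

2. For a group the identity holds with exponent $1$, and holds already in
the Burnside ring, as one sees by counting fixed points. No such argument
is available for monoids: under the monoid of all maps $X\to X$, the set
$X^n$ is not a disjoint union of two smaller invariant sets. The number of
indecomposable summands of $V^{\otimes n}$ was known to have exponential
growth rate $d$ by \cite{COT}, and its asymptotics for finite monoids were
studied in \cite{HT}. By the first remark, it is eventually given by an
exact formula. As far as we know, the finiteness of the set of summands
was open even for $k=\mathbb{C}$.

3. The identity extends to set-valued representations of any category
(Theorem \ref{thm:cat}), and so bears on the Clebsch--Gordan problem for
quivers. The closest earlier results concern string algebras \cite{Her},
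rooted tree quivers \cite{Kin}, and projective representations of acyclic
quivers \cite{KS}. Here both the quiver and the maps of sets are
arbitrary.

4. In characteristic $0$, the best exponent valid for all monoids is thus
$2^{\Theta(d)}$. We do not determine the base of this exponential, and in
positive characteristic our upper bound is only $2^{O(d\log d)}$.
\end{rems}

The proof treats all tensor powers at once, as a contravariant functor on
the category $\FS$ of finite sets and surjections. Sam and Snowden
\cite{SS} showed that the Hilbert function of a finitely generated
$\FS^{\op}$-module satisfies a recurrence of the above shape, and Tosteson
\cite{Tos} categorified this. Their recurrence depends on the module,
however, and we need one that depends only on the degree of a
presentation. After some background in Section 2, we introduce in Section
3 a class of modules that can be computed directly, because they are built
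from functors defined on all maps of nonempty sets. Section 4 contains an
interpolation theorem along the diagonals of a product. In Section 5 this
reduces an arbitrary module to those of Section 3, and the identity
follows (Theorems \ref{thm:hilb} and \ref{thm:cat}). Section 6 gives the
lower bound. It also shows (Corollary \ref{cor:syz} and Proposition
\ref{prop:VI}) that the linear syzygy bounds of Church and Ellenberg
\cite{CE} and of Gan and Li \cite{GL} have no polynomial analogue for
$\FS^{\op}$, or for $\VI$ in defining characteristic.

\medskip
\noindent{\bf Notation}

For finite sets $X$ and $S$, let $k^X$ have basis $e_x$, $x\in X$, and put
\[
T_X(S)=(k^X)^{\otimes S}.
\]
We identify a map $f:S\to X$ with the tensor $\bigotimes_s e_{f(s)}$, and
write $P_X(S)$ for the span of the surjections. The products
$T_X(S)\otimes T_X(S')\to T_X(S\sqcup S')$ make $T_X$ a twisted
commutative algebra. An \emph{ideal} is a family of subspaces stable under
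bijections and under multiplication, and products of ideals are formed in
the usual way. Thus $P_X$ is an ideal.

A \emph{pattern} of rank $r$ on $X$ is a partition $\pi$ of
$X\sqcup\{0\}$ into $r+1$ blocks. The block containing $0$ is the
\emph{zero block}. Put $e_0=0$, let $W_\pi\subset k^X$ be spanned by the
$e_x-e_y$ with $x,y$ in a common block, and let $I_\pi$ be the ideal
generated by $W_\pi$. Then $I_\pi^n$ is spanned by the pure tensors with
at least $n$ factors in $W_\pi$. We write $I_{xy}$ for the ideal generated
by $e_x-e_y$.

A \emph{graph} is a loopless multigraph on $X\sqcup\{0\}$, with its edges
oriented and labelled by a set $S$. It stands for the element of $T_X(S)$
having a factor $e_x-e_y$ for each edge $(x,y)$.

\section{Surjections}

Unless otherwise stated, a \emph{module} is now a contravariant functor
from $\FS$ (which includes the empty set) to $k$-vector spaces. The $P_X$
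are the representable modules, and $T_X=\bigoplus_{Y\subset X}P_Y$. A
module is \emph{presented in degree $\le d$} if it is the cokernel of a
map between direct sums of $P_X$ with $|X|\le d$. If its values are
finite-dimensional, its \emph{Hilbert series} is
\[
h_M(x)=\sum_{n\ge0}\dim M(\{1,\dots,n\})\,\frac{x^n}{n!}.
\]

Let $H_0(M)(S)$ be the quotient of $M(S)$ by the images of all $M(X)$ with
$|X|<|S|$, and let $H_i$ be the left derived functors of $H_0$. Put
\[
t_i(M)=\sup\{|S|:H_i(M)(S)\ne0\},\qquad \reg M=\sup_i\,(t_i(M)-i).
\]
Then $M$ is generated in degree $\le n$ if and only if $t_0(M)\le n$.

The quotients of $S$ form its lattice of partitions. The restriction of
$P_X$ to this lattice is a sum of representable functors, one for each
surjection $S\to X$. Hence $H_i(M)(S)$ may be computed after restricting
$M$ to the lattice. The same definitions and remarks apply to categories
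of tuples of sets, possibly pointed, and tuples of surjections. The
lattice is then a product of partition lattices.

\begin{lem}\label{lem:finite}
If a contravariant functor $M$ on $\FS^{r+1}$ vanishes on tuples of total
size $\ge n$, then $H_i(M)$ vanishes on tuples of total size $\ge n+i$.
\end{lem}

\begin{proof}
Restrict to the lattice of quotients of a tuple $S$, and filter by
functors supported at a single quotient $\tau$, where $|\tau|<n$. For
$\tau=S$ such a functor has homology in degree $0$ only. Otherwise its
$i$th homology is a sum of copies of $\tilde H_{i-2}$ of the open interval
between $S$ and $\tau$. The lattice is geometric, so by \cite{Fol} this
vanishes unless $i=|S|-|\tau|$.
\end{proof}

We will use the following three results.

\begin{thm}\label{thm:aus}\cite{Aus,Bon}
Two finite-dimensional modules $Y$, $Y'$ over a finite-dimensional algebra
are isomorphic if $\dim\Hom(Z,Y)=\dim\Hom(Z,Y')$ for every
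finite-dimensional module $Z$.
\end{thm}

\begin{thm}\label{thm:CH}\cite[\S3]{CH}
If $I_1,\dots,I_m$ are nonzero ideals generated by linear forms in a
polynomial ring over a field, then
\[
I_1\cdots I_m=\bigcap_{\emptyset\ne F\subset\{1,\dots,m\}}
\Bigl(\sum_{i\in F}I_i\Bigr)^{|F|}.
\]
\end{thm}

The last is the Brian\c{c}on--Skoda theorem, combined with the valuative
criterion for integral dependence.

\begin{thm}\label{thm:BS}\cite[\S6.8, \S13.3]{HS}
Let $\fa$ be an ideal and $f$ an element of a polynomial ring in $D$
variables over a field. Suppose that $v(f)\ge(K+D)v(\fa)$ for every
discrete valuation $v$ of the fraction field that is nonnegative on the
ring. Then $f\in\fa^K$.
\end{thm}

\section{Modules of bounded weight}

Let $\cC_r$ be the category of pairs $(X,\pi)$, where $\pi$ is a pattern
of rank $r$ on $X$. A morphism $(S,\rho)\to(X,\pi)$ is a map $f:S\to X$
such that $\rho=f^{-1}(\pi)$, where we set $f(0)=0$, and such that the
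zero block maps onto the zero block. On each of the other blocks, $f$ is
an arbitrary map of nonempty sets. A \emph{$\cC_r$-module} is a
contravariant functor $N$ from $\cC_r$ to vector spaces. It gives rise to
a module
\[
\Phi N(S)=\bigoplus_\rho N(S,\rho),
\]
on which a surjection $f:S\to X$ acts through the maps
$N(X,\pi)\to N(S,f^{-1}(\pi))$.

Let $U_\pi\subset T_X$ be spanned by the maps that underlie morphisms to
$(X,\pi)$. This is a condition on the image of the map, so $U_\pi$ is a
direct sum of certain $P_Y$ with $Y\subset X$, including $P_X$. Each
$v\in N(X,\pi)$ defines a homomorphism
\[
v^\sharp:U_\pi\to\Phi N,\qquad f\mapsto f^*v.
\]
If $v\in\Phi N(X)$ has components $v_\pi$, then
\begin{equation}\label{eq:comp}
g^*v=\sum_\pi v_\pi^\sharp(g)\qquad\text{for }g\in P_X(S).
\end{equation}

\begin{defn}
The $\cC_r$-module $N$ has \emph{weight $<n$} if $v^\sharp$ vanishes on
$U_\pi\cap I_\pi^n$ for all $(X,\pi)$ and all $v\in N(X,\pi)$.
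\end{defn}

This property passes to submodules and to direct sums.

\begin{lem}\label{lem:jets}
Let $\sigma$ be a pattern of rank $s$ on $X$. The submodule of
$T_X/I_\sigma^n$ spanned by the maps that meet every nonzero block of
$\sigma$ is $\Phi J$ for a $\cC_s$-module $J$ of weight $<n$.
\end{lem}

\begin{proof}
Both $k^X$ and $W_\sigma$ are direct sums over the blocks of $\sigma$, so
$T_X(S)/I_\sigma^n(S)$ is a direct sum over the assignments of a block to
each element of $S$. Let $J(S,\rho)$ be the sum of those summands for
which the induced pattern is $\rho$.

Precomposition with a morphism of $\cC_s$ acts on each tensor factor by
$e_x\mapsto e_x^{\otimes j}$ for some $j\ge0$. If $j\ge1$, this carries
$W_\sigma$ into $I_\sigma$. If $j=0$, the factor belongs to a nonzero
block, and the differences $e_x-e_y$ from that block are killed. Thus $J$
is a $\cC_s$-module. Finally, a map $\phi:S\to X$ with
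$\phi^{-1}(\sigma)=\rho$ carries $W_\rho$ into $W_\sigma$, so
$\phi^\sharp$ kills $U_\rho\cap I_\rho^n$.
\end{proof}

Taking $\sigma$ discrete, we see that $P_X=\Phi J$ with $J$ of weight
$<1$.

\begin{prop}\label{prop:weight}
If $N$ is a $\cC_r$-module of weight $<n$, then $\reg\Phi N\le n+r-1$. If
the values of $N$ are finite-dimensional, then
\[
h_{\Phi N}(x)=\sum_{0\le j\le r}q_j(x)e^{jx}
\]
for polynomials $q_j$ of degree less than $n$.
\end{prop}

\begin{proof}
A tuple of sets $Y=(Y_0,\dots,Y_r)$ determines an object $(S,\rho)$ of
$\cC_r$, with blocks $Y_0\sqcup\{0\}$ and $Y_j\sqcup\{*_j\}$ for $j\ge1$.
For $j\ge1$ and $y\in Y_j$, let $\theta_y$ be the endomorphism that sends
$y$ to $*_j$ and fixes everything else. These are commuting idempotents.
Let $\crs N(Y)$ be the image of $\prod_y(1-\theta_y)$ on $N(Y)$. As an
element of $T_S(S)$, this product has a factor $e_y$ for each $y\in Y_0$
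and a factor $e_y-e_{*_j}$ for each $y\in Y_j$, $j\ge1$. Hence
$\crs N(Y)=0$ when $Y$ has total size $\ge n$. Decomposing under the
idempotents gives
\begin{equation}\label{eq:cross}
N(Y)=\bigoplus_{Y'_1\subset Y_1,\dots,Y'_r\subset Y_r}
\crs N(Y_0,Y'_1,\dots,Y'_r),
\end{equation}
where each summand is embedded by the \emph{collapse} sending
$Y_j\setminus Y'_j$ to $*_j$. It follows that
\[
h_{\Phi N}(x)=\frac1{r!}\sum_{a_0+\dots+a_r<n}\dim\crs N(a_0,\dots,a_r)\,
\frac{x^{a_0}}{a_0!}\prod_{1\le j\le r}\int_0^x\frac{z^{a_j}e^z}{a_j!}\,dz,
\]
which has the stated form.

For the regularity, let $\cD$ be the category of tuples $Y$ in which a
morphism consists of a surjection on $Y_0$ and pointed surjections on the
sets $Y_j\sqcup\{*_j\}$. On the lattice of partitions of a set $S$, the
functor $\Phi N$ is a direct sum over the patterns $\rho$. The summand for
$\rho$ is extended by zero from the partitions refining $\rho$, and this
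extension is exact and preserves representable functors. After numbering
the nonzero blocks of $\rho$ and choosing a point in each, those
partitions become the quotients of an object $Y(\rho)$ of $\cD$, of total
size $|S|-r$. Therefore
\[
H_i(\Phi N)(S)=\bigoplus_\rho H_i^{\cD}(N)(Y(\rho)).
\]

Now $H_0^{\cD}=H_0\circ L$, where $L$ takes the quotient by the images of
all nontrivial collapses. The functor $L$ carries $\cD$-modules to
contravariant functors on $\FS^{r+1}$, and representables to
representables. Its value at $Y$ depends only on the restriction to the
Boolean lattice of collapses of $Y$. On that lattice every representable
$\cD$-module is projective, and so is $N$, by \eqref{eq:cross}. Thus the
higher derived functors of $L$ vanish on $N$, and
$H_i^{\cD}(N)=H_i(LN)$. Since $LN(Y)\cong\crs N(Y)$, Lemma
\ref{lem:finite} shows that $H_i(\Phi N)(S)=0$ for $|S|-r\ge n+i$.
\end{proof}

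\begin{rem}
The decomposition \eqref{eq:cross} into cross effects is standard; see
\cite{Pir}. For a single block in characteristic $0$, the resulting shape
of the Hilbert series appears in \cite[\S5]{Rai}. The modules $\Phi N$ are
set-theoretic analogues of the Grassmannian functors of \cite{Dja}.
\end{rem}

\section{Interpolation}

Our aim is to isolate one term of the sum \eqref{eq:comp}. Fix $r,n\ge1$,
and put
\[
(\lambda,n')=\begin{cases}
(2,\,33n)&\text{if $k$ has characteristic $0$,}\\
(1,\,6rn)&\text{otherwise.}
\end{cases}
\]
In characteristic $0$ we also assume that $n\ge r^2$.

\begin{thm}\label{thm:interp}
Let $|X|\le n$, let $\pi$ be a pattern of rank $r$ on $X$, and let
$f\in U_\pi(S)$. Suppose that $f\in I_\sigma^{n'\lambda^{r-1-s}}$ for
every coarsening $\sigma$ of $\pi$ of rank $s<r$. Then there is
$g\in P_X(S)$ such that
\begin{itemize}
\item[1.] $g-f\in I_\pi^n$;
\item[2.] $g\in I_\tau^{n\lambda^{r-s}}$ for every pattern $\tau\ne\pi$ of
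rank $s\le r$.
\end{itemize}
\end{thm}

We begin with the patterns of rank $r$. Let $\pi$ have blocks
$X_0,\dots,X_r$, with $0\in X_0$. For a graph $\Gamma$, let $\kappa_i$ be
the number of edges inside $X_i$, let $\kappa=\sum_i\kappa_i$, and let
$m_{ij}$ be the number of edges between $X_i$ and $X_j$. Put
\[
\epsilon_{ij}=m_{ij}-(\kappa_i+|X_i|-1)-(\kappa_j+|X_j|-1).
\]
Call the pair $(\pi,\Gamma)$ \emph{good} if every nonzero element of $X_0$
is joined to $0$, and $\epsilon_{ij}\ge3n-2\kappa$ for all $i\ne j$.

\begin{lem}\label{lem:good}
If $(\pi,\Gamma)$ is good, there is $g\in P_X$ with $g-\Gamma\in I_\pi^n$
and $g\in I_{\pi'}^n$ for all other patterns $\pi'$ of rank $r$.
\end{lem}

\begin{proof}
Consider the cokernel of $P_X\to\bigoplus_\pi T_X/I_\pi^n$, the sum being
over all patterns of rank $r$. Write $[\pi,\Gamma]$ for the class of
$\Gamma$, placed in the summand $\pi$. We show that $[\pi,\Gamma]=0$ for
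all good pairs, by descending induction on $\kappa$. This is clear for
$\kappa\ge n$. So assume $\kappa<n$; then all $\epsilon_{ij}>n$.

Choose representatives $a_i\in X_i$, with $a_0=0$, and call the remaining
vertices \emph{ordinary}. Since
$e_x-e_y=(e_x-e_{a_i})-(e_y-e_{a_i})$, we may assume that every edge
inside a block joins an ordinary vertex to its representative. Let $k_x$
be the number of such edges at $x$.

Suppose that we move one end of an edge between two blocks to another
vertex of the same block. Up to sign, this changes $\Gamma$ by a graph in
which that edge is replaced by an edge inside the block. In the latter
graph $\kappa$ has grown by $1$ and each $\epsilon_{ij}$ has dropped by at
most $2$. It is therefore good, and its class vanishes by induction. By
such moves, we may assume that each ordinary $x\in X_i$ has exactly
$k_x+1$ edges to each $a_j$ with $j\ne i$, and that the remaining
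$\epsilon_{ij}$ edges between $X_i$ and $X_j$ join $a_i$ to $a_j$.

Every element of $X$ is now joined to $0$, so $\Gamma\in P_X$ and
\[
[\pi,\Gamma]=-\sum_{\pi'\ne\pi}[\pi',\Gamma].
\]
If $\pi'$ puts some $a_i$ and $a_j$ in one block, then
$\Gamma\in I_{\pi'}^n$, because $\epsilon_{ij}>n$. Otherwise $\pi'$ is
obtained from $\pi$ by moving $\nu\ge1$ ordinary vertices to other blocks,
and $\Gamma$ has $\kappa+\nu$ edges inside the blocks of $\pi'$. The new
value of $\epsilon_{ij}$ is the old one plus a contribution from each
ordinary vertex in the two new blocks. For a vertex $x$ in the block of
$a_i$, this contribution is
\[
\#\{\text{edges from $x$ to $a_j$}\}-\#\{\text{edges from $x$ to $a_i$}\}-1.
\]
It is $0$ if $x$ has not moved, and at least $-2$ otherwise. So
$(\pi',\Gamma)$ is good, and $[\pi',\Gamma]=0$ by induction.
\end{proof}

\begin{rem}
It matters that the number of edges required between two blocks is linear
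in $n+|X|$, rather than of order $n|X|$. The same phenomenon occurs for
polynomials vanishing to high order on most of a hypercube \cite{SW}.
\end{rem}

Next let $A$ be a set of $r$ elements. For a pattern $\sigma$ of rank $s$
on $A$, put $c(\sigma)=r-s$. Call a graph on $A\sqcup\{0\}$ \emph{dense}
if it has at least $\lambda^{c(\sigma)}$ edges inside the blocks of
$\sigma$ whenever $c(\sigma)\ge1$. Let $\fa\subset T_A$ be the ideal
spanned by the dense graphs.

\begin{lem}\label{lem:dense}
In $T_A$ we have
\[
\bigcap_{c(\sigma)\ge1}I_\sigma^{(n'-n)\lambda^{c(\sigma)-1}}
\subset\fa^{\,n+4n/\lambda}.
\]
\end{lem}

\begin{proof}
Suppose first that $\lambda=1$, so that $\fa=\prod I_{xy}$, the product
being over all pairs in $A\sqcup\{0\}$. The space $T_A(S)$ is the part of
$\Sym(k^A\otimes k^S)$ that is multilinear in $S$, so Theorem \ref{thm:CH}
applies. A pattern with $c(\sigma)=c$ joins at most $\binom{c+1}2\le rc$
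pairs. It therefore suffices to show that an element $f$ of the left side
lies in $I_\sigma^{5nrc}$. Choose $c$ differences $e_x-e_y$ that form a
basis of $W_\sigma$, and extend them to a basis of $k^A$. Since
$n'-n\ge5rn$, each of these differences occurs at least $5rn$ times in
every basis tensor of $f$, as required.

Now let $k$ have characteristic $0$, so that $\lambda=2$. The irreducible
constituents of $T_A(S)$ under the symmetric group have at most $r$ rows.
By Schur--Weyl duality, we may thus check the inclusion for the
corresponding ideals of $\Sym(k^A\otimes k^r)$, a polynomial ring in
$r^2\le n$ variables. Let $f$ lie in the left side, so that
$f\in I_\sigma^{16n\cdot2^{c(\sigma)}}$ whenever $c(\sigma)\ge1$. By
Theorem \ref{thm:BS}, it suffices to prove $v(f)\ge4n\,v(\fa)$ for every
integer-valued valuation $v$ that is nonnegative on the ring.

For $t\ge1$, the condition $v(I_{xy})\ge t$ is an equivalence relation on
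$A\sqcup\{0\}$, and so defines a pattern $\sigma_t$. These patterns form a
chain. In what follows, $t$ runs over the finitely many values with
$c(\sigma_t)\ge1$. Choose a basis of $k^A$ adapted to the flag of
subspaces $W_{\sigma_t}$. Then every $I_{\sigma_t}$ is generated by
variables, each of valuation at least $t$. Considering the monomials of
$f$, we find
\[
v(f)\ge16n\sum_t2^{c(\sigma_t)}.
\]

Extend the chain to a maximal chain of patterns. Number the vertices
$u_0,\dots,u_r$ so that for each $s$, the vertices $u_0,\dots,u_s$
represent the blocks of the member of rank $s$. Let $\Gamma$ have
$2^{r+1-j}$ edges between $u_i$ and $u_j$ for all $i<j$. Any pattern of
rank $s<r$ puts two of $u_0,\dots,u_{s+1}$ in one block, so $\Gamma$ is
dense. In the member of rank $s$ of our chain, $u_{s+l}$ shares its block
with at most $l$ earlier vertices. The number of edges of $\Gamma$ inside
the blocks of that member is therefore at most
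\[
\sum_{l\ge1}l\,2^{r+1-s-l}=4\cdot2^{r-s}.
\]
Summing over the edges of $\Gamma$, we conclude that
\[
v(\fa)\le\sum_{(x,y)\in\Gamma}v(I_{xy})\le4\sum_t2^{c(\sigma_t)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interp}]
Choose representatives $a_0=0,a_1,\dots,a_r$ of the blocks of $\pi$, and
let $A=\{a_1,\dots,a_r\}$. Then $k^X=W_\pi\oplus k^A$, and the edges from
ordinary vertices to their representatives form a basis of $W_\pi$. Write
\[
f=\sum_\mu\mu\otimes f_\mu,
\]
where $\mu$ runs over the graphs made of these edges and labelled by a
subset of $S$, and $f_\mu\in T_A$. Since $f\in U_\pi$, every $\mu$ that
occurs joins each nonzero element of $X_0$ to $0$.

The terms in which $\mu$ has at least $n$ edges lie in $I_\pi^n$, and may
be discarded. Coarsenings $\sigma$ of $\pi$ correspond to patterns
$\bar\sigma$ on $A$, with $W_\sigma=W_\pi\oplus W_{\bar\sigma}$. So in
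each remaining term, $f_\mu$ lies in the left side of Lemma
\ref{lem:dense}. It is therefore a linear combination of products
$\Gamma_0\otimes\Gamma_1$, where $\Gamma_0$ is a union of $n$ dense graphs
and $\Gamma_1$ is a union of $4n/\lambda$ dense graphs.

The graph $\Gamma_1$ has at least $4n$ edges between any two
representatives. For $\Gamma=\mu\otimes\Gamma_1$ we thus have
$\epsilon_{ij}\ge4n-\kappa-|X|\ge3n-2\kappa$, and $(\pi,\Gamma)$ is good.
Let $g_1$ be the element given by Lemma \ref{lem:good}. A pattern $\tau$
of rank $s<r$ on $X$ divides the representatives into at most $s+1$
blocks, so $\Gamma_0\in I_\tau^{n\lambda^{r-s}}$. Hence
$\Gamma_0\otimes g_1$ has the required properties for the term
$\mu\otimes\Gamma_0\otimes\Gamma_1$, and the theorem follows by linearity.
\end{proof}

\section{The product formula}

Fix $d\ge1$. Put $n_d=d^2$ in characteristic $0$, and $n_d=d+1$ otherwise.
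For $1\le r\le d$, let $n_{r-1}$ be the number $n'$ attached in Section 4
to $r$ and $n=n_r$. Then
\[
n_0=B,\qquad n_{r-1}\ge\lambda n_r,\qquad n_{r-1}\ge n_r+r.
\]
Let $\cE$ be the space of series $\sum_{0\le j\le d}q_j(x)e^{jx}$ with
$\deg q_j<B$.

\begin{defn}
For $0\le r\le d$, a module has \emph{level $r$} if it is generated in
degree $\le n_r$ and embeds in $\bigoplus_{0\le s\le r}\Phi N_s$, where
$N_s$ is a $\cC_s$-module of weight $<n_r\lambda^{r-s}$.
\end{defn}

\begin{prop}\label{prop:level}
If $R$ has level $r$, then $\reg R\le B+r-1$. If the $N_s$ have
finite-dimensional values, then $h_R\in\cE$.
\end{prop}

\begin{proof}
For $r=0$, the module $R$ vanishes on sets of size $\ge B$, and Lemma
\ref{lem:finite} applies. Let $r\ge1$, write $n=n_r$ and $n'=n_{r-1}$, and
put $E=\bigoplus_{s<r}\Phi N_s$.

Choose generators $v\in R(X)$ with $|X|\le n$, finitely many in the
finite-dimensional case. Each has components $v_\tau$, indexed by the
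patterns of rank at most $r$ on $X$. Let $N\subset N_r$ be the
$\cC_r$-submodule generated by the components $v_\pi$ of rank $r$. Then
$R\subset\Phi N\oplus E$, and we set
\[
C=(\Phi N\oplus E)/R.
\]
The maps $v_\pi^\sharp$ give a surjection from
$U=\bigoplus_{v,\pi}U_\pi$ onto $\Phi N$. By Proposition
\ref{prop:weight}, its kernel is generated in degree at most
$\max(n,t_1(\Phi N))\le n+r$. The kernel of $U\oplus E\to C$ is an
extension of $R$ by this kernel, and so is also generated in degree
$\le n+r\le n'$.

Let $Q_\pi$ be the image of $U_\pi$ in
\[
\bigoplus_\sigma T_X/I_\sigma^{n'\lambda^{r-1-s}},
\]
where $\sigma$ runs over the coarsenings of $\pi$ and $s<r$ is the rank of
$\sigma$. Suppose that $f\in U_\pi$ maps to zero in $Q_\pi$, and take $g$
as in Theorem \ref{thm:interp}. By \eqref{eq:comp} and the bounds on the
weights,
\[
v_\pi^\sharp(f)=v_\pi^\sharp(g)=g^*v\in R.
\]
Thus $U\to C$ factors through $Q=\bigoplus_{v,\pi}Q_\pi$, and we have
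exact sequences
\[
0\to R\to\Phi N\oplus E\to C\to0,\qquad
0\to R'\to Q\oplus E\to C\to0.
\]
Both $Q$ and $R'$ are generated in degree $\le n'$. By Lemma
\ref{lem:jets} and the inequality $n'\ge\lambda n$, both have level $r-1$.

By induction and Proposition \ref{prop:weight}, the modules $Q$, $R'$ and
$E$ have regularity at most $B+r-2$. The second sequence gives the same
bound for $C$, and the first then gives $\reg R\le B+r-1$. In the
finite-dimensional case,
\[
h_R=h_{\Phi N}-h_Q+h_{R'}\in\cE.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:hilb}
Let $M$ be presented in degree $\le d$. Then $\reg M\le B+d$, and if the
presentation is finite, then $h_M\in\cE$.
\end{thm}

\begin{proof}
We have $M=F/R$, where $F$ is a sum of modules $P_X$ with $|X|\le d$, and
$R$ is generated in degree $\le d$. By the observation following Lemma
\ref{lem:jets}, both $F$ and $R$ have level $d$.
\end{proof}

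We can now prove the identity of Theorem \ref{thm:main}, for any category
in place of a monoid. Tensor products of representations are taken
pointwise.

\begin{thm}\label{thm:cat}
Let $V$ be the linearization of a functor from a small category to sets of
at most $d$ elements, and write
$\prod_{0\le j\le d}(z-j)^B=\sum_nb_nz^n$. Then
\[
\bigoplus_{b_n>0}(V^{\otimes n})^{\oplus b_n}\cong
\bigoplus_{b_n<0}(V^{\otimes n})^{\oplus(-b_n)}.
\]
\end{thm}

\begin{proof}
Restriction along a functor preserves sums and tensor products. So it
suffices to treat the category of sets $\{1,\dots,m\}$, $0\le m\le d$,
with all maps between them, and $V(X)=k^X$. The representations of this
category are the modules over a finite-dimensional algebra.

Let $Z$ be a finite-dimensional representation, and present it by finite
sums of representable functors. Applying $\Hom(-,V^{\otimes S})$ gives an
exact sequence
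\[
0\to\Hom(Z,V^{\otimes S})\to\bigoplus_\alpha T_{X_\alpha}(S)\to
\bigoplus_\beta T_{Y_\beta}(S)\to M(S)\to0,
\]
with $|X_\alpha|,|Y_\beta|\le d$. The middle map is a matrix of linear
combinations of postcompositions, and so commutes with surjections in the
variable $S$. Its cokernel $M$ is therefore a module finitely presented in
degree $\le d$. By Theorem \ref{thm:hilb}, the series
\[
\sum_{n\ge0}\dim\Hom(Z,V^{\otimes n})\,\frac{x^n}{n!}
\]
lies in $\cE$, and is killed by $\prod_j(\frac{\partial}{\partial x}-j)^B$.
Setting $x=0$ gives
\[
\sum_nb_n\dim\Hom(Z,V^{\otimes n})=0.
\]
Since $Z$ was arbitrary, Theorem \ref{thm:aus} completes the proof.
\end{proof}

\section{The lower bound}

It remains to show that the exponent must grow exponentially. We use a
repeated doubling, in the spirit of the construction of Mayr and Meyer
\cite{MM}. Write $T_m$ for $T_{\{1,\dots,m\}}$. Call a map between finite
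sums of $T_1,\dots,T_d$ \emph{elementary} if its entries are linear
combinations of postcompositions with maps of sets.

\begin{lem}\label{lem:double}
Let $d\ge3$ and $h=2^{d-3}$. There are elementary maps $F_1\to F_0$ and
$T_2\to F_0$ such that the induced map
\[
u:T_2\to M=\coker(F_1\to F_0)
\]
has kernel $I_{12}^{h+1}$.
\end{lem}

\begin{proof}
For $d=3$, take $F_0=T_2$ and $F_1=T_3$. Let $T_2\to F_0$ be the identity,
and let $F_1\to F_0$ be the alternating sum of the four maps
$\{1,2,3\}\to\{1,2\}$ that fix $1$. Its image is spanned by the tensors
\[
e_1^{\otimes S_1}\otimes(e_2^{\otimes S_2}-e_1^{\otimes S_2})\otimes
(e_2^{\otimes S_3}-e_1^{\otimes S_3}),
\]
and so equals $I_{12}^2$.

Suppose that $u$ has been constructed for some $d$. The functor
$M^+(S)=\bigoplus_{S'\subset S}M(S')$ is exact, takes $T_m$ to $T_{m+1}$,
and preserves elementary maps. Thus $u^+:T_3\to M^+$ has kernel
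$I_{12}^{h+1}$. Exchanging $2$ and $3$ gives a second map $T_3\to M^+$,
with kernel $I_{13}^{h+1}$. The pushout of these two maps has an
elementary presentation using $T_1,\dots,T_{d+1}$, and the map from $T_3$
to the pushout has kernel $I_{12}^{h+1}+I_{13}^{h+1}$. Restrict this map
to $T_{\{2,3\}}\cong T_2$. We claim that the kernel of the restriction is
$I_{23}^{2h+1}$.

Put $\alpha=e_2-e_1$ and $\beta=e_3-e_1$. Since $e_2-e_3=\alpha-\beta$,
the kernel contains $I_{23}^{2h+1}$. Conversely, let
\[
f=\sum_{Y\subset S}c_Y(\alpha-\beta)^{\otimes Y}\otimes
e_2^{\otimes S\setminus Y}
\]
lie outside $I_{23}^{2h+1}$, and take a smallest $Y$ with $c_Y\ne0$. Then
$Y=Y'\sqcup Y''$ with $|Y'|,|Y''|\le h$. In the basis $e_1,\alpha,\beta$,
the coefficient in $f$ of
$\alpha^{\otimes Y'}\otimes\beta^{\otimes Y''}\otimes
e_1^{\otimes S\setminus Y}$ is $\pm c_Y$. Hence
$f\notin I_{12}^{h+1}+I_{13}^{h+1}$.
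\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $G$ be the monoid of all self-maps of a set of $d\ge3$ elements. Every
smaller nonempty set is a retract of this set, so for $1\le m\le d$ the
space $T_m(S)$ is the image of an idempotent of $G$ on $V^{\otimes S}$. An
elementary map is then given by a fixed matrix over $kG$. Consequently,
the dimension of its cokernel at $S$ is the value at $[V]^{|S|}$ of an
additive function on the Green ring.

Apply this to $M$ and to $M'=\coker u$. We obtain an additive function
whose value at $[V]^n$, for $n=|S|$, is
\[
\dim M(S)-\dim M'(S)=\dim(T_2/I_{12}^{h+1})(S)=\sum_{0\le i\le h}\binom ni.
\]
This is a polynomial in $n$ of degree $h$. A polynomial $q$ with
$q([V])=0$ gives a linear recurrence for this sequence, and so is
divisible by $(z-1)^{h+1}$. Since $h=2^{d-3}$, the result follows.
\end{proof}

For modules over the category of finite sets and injections, Church and
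Ellenberg \cite{CE} showed that a presentation in degree $\le d$ forces
$t_2\le2d+1$. Surjections behave quite differently.

\begin{cor}\label{cor:syz}
For each $d\ge6$ there is a module $M'$, finitely presented in degree
$\le d$, with $t_2(M')>2^{d-3}$. In characteristic $0$, the largest
regularity of a module presented in degree $\le d$ is therefore
$2^{\Theta(d)}$.
\end{cor}

\begin{proof}
Take $M'=\coker u$ as above, and let $|S|=h+1>d$. This is the smallest
size at which $I_{12}^{h+1}$ is nonzero, so
$H_1(T_2/I_{12}^{h+1})(S)\ne0$. On the other hand, $H_1(M)(S)=0$. The
exact sequence
\[
0\to T_2/I_{12}^{h+1}\to M\to M'\to0
\]
now gives $H_2(M')(S)\ne0$. The upper bound is Theorem \ref{thm:hilb}.
\end{proof}

Finally, let $\VI$ be the category of finite-dimensional
$\mathbb{F}_p$-vector spaces and linear injections. For covariant functors
from $\VI$ to $k$-vector spaces, presentations and the numbers $t_i$ are
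defined as before, with dimension in place of cardinality. When $p$ is
invertible in $k$, Gan and Li \cite{GL} proved that the bound
$t_2\le2d+1$ again holds for finitely generated modules. That hypothesis
cannot be removed.

\begin{prop}\label{prop:VI}
Let $k$ have characteristic $p$, and suppose $2^{d-2}\ge(p-1)d$, with
$d\ge2$. Then some $\VI$-module finitely presented in degree $\le d$ has
$t_2>2^{d-2}/(p-1)$.
\end{prop}

\begin{proof}
Let $P(W)=k[W]$ be the group algebra, with augmentation ideal $\fm(W)$.
The pointwise tensor power $P^{\otimes j}$ is a finite sum of
representable $\VI$-modules of degree $\le j$. The dual of
$(P/\fm^{h+1})(W)$ is the space of polynomial functions on $W$ of degree
$\le h$.

The module $P/\fm^2$ is the cokernel of a map $P^{\otimes2}\to P$. Suppose
that $u:P\to M$ has kernel $\fm^{h+1}$, where $M$ is presented by finite
sums of $P^{\otimes j}$ with $j\le d$. Form the pushout of $u\otimes1$ and
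$1\otimes u$, and precompose the map from $P\otimes P$ to it with the
diagonal $P\to P\otimes P$. The pushout is presented by $P^{\otimes j}$
with $j\le d+1$. Products of two polynomial functions of degree $\le h$
span those of degree $\le2h$, so the new map has kernel $\fm^{2h+1}$. We
thus reach $h=2^{d-2}$ in degree $d$.

Now $\fm^{h+1}(W)\ne0$ exactly when $\dim W>h/(p-1)$, and by hypothesis
such a dimension exceeds $d$. The argument of Corollary \ref{cor:syz} then
applies to $\coker u$.
\end{proof}

\end{document}
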